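\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\rm(\roman*),itemsep=3pt}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\bB}{\mathbf B}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\w}{\mathbf w}
\newcommand{\p}{\mathbf p}
\newcommand{\CI}{\operatorname{CI}}
\newcommand{\NU}{\operatorname{NU}}
\newcommand{\deq}{\overset{d}{=}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[A short proof for geodesics in BLPP]{A short proof of the global structure of semi-infinite geodesics in Brownian last-passage percolation}
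\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sepp\"al\"ainen and Sorensen found the joint law of the Busemann functions of Brownian last-passage percolation and used it to describe semi-infinite geodesics in all directions at once. Coalescence fails exactly in a countable dense set of directions, and the points from which two geodesics with a common direction part immediately and forever form a set of Hausdorff dimension $\frac12$. We give a short proof of their main theorems. It rests on an almost sure identity that expresses one Busemann function through another and an independent Brownian motion. The identity is verified without any limiting argument: its right side has the same joint law with the environment as its left side, and the left side is a function of the environment. The identity forces the Busemann process to be locally constant in the direction, and one crossing of two geodesics then gives coalescence.
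\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Aim of the paper}
Brownian last-passage percolation (BLPP) is a model of random growth on $\Z\times\R$ in which a path collects the increments of independent Brownian motions, one on each level. Its Busemann functions were constructed for fixed directions by Alberts, Rassoul-Agha and Simper \cite{ARS}, and as a process indexed by all directions by Sepp\"al\"ainen and Sorensen \cite{SSa}. In the sequel \cite{SSb}, Sepp\"al\"ainen and Sorensen showed that this process moves only by isolated jumps in the direction parameter, and that its jumps govern the coalescence and splitting of semi-infinite geodesics.

We reprove the three main theorems of \cite{SSb}, numbered 2.5, 2.8 and 2.10 there, at full strength. The joint law of the Busemann functions \cite[Theorem 3.7]{SSb} comes out as a corollary. The starting point is the same as in that paper, namely the construction in \cite{SSa} and the Brownian Burke theorem. No result of \cite{SSb} is used.

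\subsection{Earlier approaches}
The central difficulty is the jump property, which concerns two directions simultaneously. Its lattice counterpart is still open for general weights \cite{JRS26}, and in solvable models it is deduced from a joint law.

In \cite{SSb} this law is found by the method of Ferrari and Martin \cite{FM} and Fan and Sepp\"al\"ainen \cite{FS}. An auxiliary multiline Markov chain is intertwined with the evolution of the Busemann functions. This produces an invariant measure, which is identified through the convergence theorem of Cator, L\'opez and Pimentel \cite{CLP}. The jump property is then extracted from an explicit distribution function. Dauvergne and Vir\'ag \cite{DV} later obtained the law within a general theory of Pitman operators and multi-path Busemann functions. For exponential weights, Bates, Emrah, Martin, Sepp\"al\"ainen and Sorensen \cite{BEMSS} derived the joint law from a permutation invariance and the Busemann functions of inhomogeneous environments. Both works prove considerably more than is needed for the theorems considered here.

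\subsection{One Busemann function from another}
Let $H^\lambda_m(\bB)$ be the Busemann function with drift $\lambda$ on level $m$ of the environment $\bB$. For $\mu<\lambda$ we prove that almost surely
\begin{equation}\label{eq:intro}
H^\lambda_m(\bB)=D\bigl(H^\lambda_m(\bB^*),H^\mu_m(\bB)\bigr).
\end{equation}
Here $D$ is the departure map of a queue, and $\bB^*$ is the dual environment attached to $H^\mu$. The two arguments of $D$ are independent.

The right side of \eqref{eq:intro} obeys the same recursion in $m$ as the left side, and it is a Brownian motion with drift $\lambda$ independent of the lower levels. These facts determine its joint law with $\bB$. Since the left side is a function of $\bB$, the two sides are equal. This observation takes the place of the multiline chain and the convergence theorem, and it needs neither multi-path nor inhomogeneous Busemann functions. From \eqref{eq:intro}, the functions $H^\lambda_m$ and $H^\mu_m$ differ on a given interval with probability $O(\lambda-\mu)$. This is the only two-direction estimate we use.

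\subsection{Coalescence and competition interfaces}
The plan of deducing geometry from the jump property is that of Janjigian, Rassoul-Agha and Sepp\"al\"ainen \cite{JRS23} on the lattice, of \cite{SSb} in BLPP, and of \cite{BSS} in the directed landscape. In \cite{SSb} it is carried out by tracking leftmost and rightmost geodesics from level to level. We work instead with one property of Busemann geodesics: their energy equals the Busemann function. Coalescence then follows from a single inequality at a point where two geodesics with nearby directions cross. The exceptional initial points are handled by splicing paths. Leftmost and rightmost geodesics are never needed, nor is the fixed-direction coalescence theorem of \cite{SSa}.

\subsection{Attribution}
The theorems of Section \ref{sec:main} belong to \cite{SSb}, and our contribution is the proof. Several ingredients are also known.

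The dual environment comes from \cite{OY} and is used in \cite{SSa}. Lemma \ref{lem:two} is the two-line isometry of the Pitman transform \cite{BBO,DOV,NY}; its queueing form is \cite[Lemma 4.4]{FS} and \cite[Lemma 7.6]{SSb}. We include a brief proof. The identity \eqref{eq:intro} is a close relative of the Busemann isometries and the Busemann shear of \cite{DV}, and we claim novelty only for the way it is proved. Passing from equality of joint laws to almost sure equality is familiar from the Yamada--Watanabe theory of stochastic equations. The dyadic count of jumps, the reduction to rational directions, and the computation of the Hausdorff dimension follow \cite{SSb}.

\subsection{Organization of the paper}
Section \ref{sec:defs} defines the model and states the main theorems. Section \ref{sec:dist} collects the statements about the Busemann process, and Section \ref{sec:geom} those about its geodesics. The proofs are in Sections \ref{sec:pfdist} and \ref{sec:pfgeom}. Apart from textbook facts about Brownian motion, the only quoted results are Theorems \ref{thm:input}, \ref{thm:burke} and \ref{thm:inputgeo}.

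\section{Definitions and main results}\label{sec:defs}

\subsection{Notation}
For a function $f$ on $\R$, put $f(s,t)=f(t)-f(s)$. Brownian motions are two-sided and vanish at $0$. They have unit variance and no drift unless we say otherwise. Points of $\Z\times\R$ are ordered coordinatewise, and the points of $\Z\times\Q$ are called \emph{rational}.

A \emph{signed direction} is a symbol $\theta-$ or $\theta+$ with $\theta>0$, and its \emph{direction} is $\theta$. The letters $\alpha,\beta$ denote signed directions, ordered by $\theta-<\theta+<\theta'-$ for $\theta<\theta'$. A statement holds for $\beta$ \emph{near} $\theta-$ if, for some $\varepsilon>0$, it holds for every $\beta$ with direction in $(\theta-\varepsilon,\theta)$. Nearness to $\theta+$ is defined in the same way with $(\theta,\theta+\varepsilon)$. In particular, a $\beta$ near $\alpha$ has a different direction from $\alpha$, and that direction can be chosen rational.

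\subsection{Paths and geodesics}
The environment $\bB=(B_m)_{m\in\Z}$ consists of independent Brownian motions. A \emph{path} from $(m,s)$ to $(n,t)$ is a sequence $s=s_{m-1}\le s_m\le\dots\le s_n=t$. We identify it with the staircase that occupies $[s_{r-1},s_r]$ on level $r$ and steps vertically from $(r,s_r)$ to $(r+1,s_r)$. Its \emph{energy} is $\sum_{r=m}^nB_r(s_{r-1},s_r)$. The largest energy of a path from $\x$ to $\y$ is $L_{\x,\y}$, and a path that attains it is a \emph{geodesic}.

An infinite path $(s_r)_{r\ge m-1}$ is a \emph{semi-infinite geodesic} if all its finite pieces are geodesics. It has \emph{direction} $\theta$ if $s_n/n\to\theta$. Two infinite paths \emph{coalesce} if their sequences eventually agree. Planarity enters through the following fact about paths $(s_r)$ and $(t_r)$:
\begin{equation}\label{eq:cross}
(s_{r-1}-t_{r-1})(s_r-t_r)\le0\quad\Longrightarrow\quad\text{the paths share a point on level $r$.}
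\end{equation}
Indeed, one of the two segments on level $r$ then contains the other.

\subsection{Main theorems}\label{sec:main}
Let $\B^{\theta\pm}(\x,\y)$ be the Busemann process, recalled in Theorem \ref{thm:input}. Its sets of jump directions are
\[
\Theta_{\x,\y}=\{\theta>0:\B^{\theta-}(\x,\y)\ne\B^{\theta+}(\x,\y)\},\qquad
\Theta=\bigcup_{\x,\y\in\Z\times\R}\Theta_{\x,\y}.
\]

\begin{theorem}\label{thm:A}
A fixed $\theta>0$ belongs to $\Theta$ with probability zero. Almost surely, all of the following are true.
\begin{enumerate}
\item $\Theta$ is a countably infinite dense subset of $(0,\infty)$.
\item For all $\x\ne\y$, the set $\Theta_{\x,\y}$ is infinite and has no limit point in $\R$ except possibly $0$. The map $\theta\mapsto\B^{\theta\pm}(\x,\y)$ is constant on every interval that avoids $\Theta_{\x,\y}$.
\item For every $m$, the sets $\Theta_{(m,-t),(m,t)}$ grow with $t\ge0$, and their union along any sequence $t_k\to\infty$ is $\Theta$.
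\end{enumerate}
\end{theorem}

The $\theta\pm$ geodesics in the next statement are the Busemann geodesics of Definition \ref{def:geo}.

\begin{theorem}\label{thm:B}
Almost surely, both of the following are true.
\begin{enumerate}
\item For every $\theta\in(0,\infty)\setminus\Theta$, any two semi-infinite geodesics with direction $\theta$ coalesce. There is a countably infinite random set $\NU$ such that each $\x\notin\NU$ has exactly one semi-infinite geodesic in each of these directions.
\item For every $\theta\in\Theta$, the $\theta-$ geodesics and the $\theta+$ geodesics form two different coalescing families with direction $\theta$. Every $\x$ is the start of a $\theta-$ geodesic and a $\theta+$ geodesic that agree up to some $\y\ge\x$ and have no common point after $\y$.
\end{enumerate}
\end{theorem}

Let $\CI$ be the set of $(m,s)$ such that some geodesic from $(m,s)$ to a point $(n,t)$ with $t>s$ begins with a vertical step. These are the points with a nontrivial competition interface. Put $\CI_m=\{s:(m,s)\in\CI\}$.

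\begin{theorem}\label{thm:C}
A fixed point belongs to $\CI$ with probability zero. Almost surely, every $\CI_m$ is dense in $\R$, and both $\CI_m$ and $\CI$ have Hausdorff dimension $\frac12$. Moreover, almost surely, $\CI$ consists exactly of those $\x$ from which, for some $\theta>0$, there start two semi-infinite geodesics with direction $\theta$ that meet only at $\x$.
\end{theorem}

\section{The law of the Busemann process}\label{sec:dist}

\subsection{Prior results}
We abbreviate
\[
h_m^\alpha(t)=\B^\alpha((m,0),(m,t)),\qquad
v_m^\alpha(t)=\B^\alpha((m-1,t),(m,t)),\qquad
F_m^\alpha=B_m-h_{m+1}^\alpha .
\]

\begin{theorem}[{\cite[Theorems 3.5 and 3.7]{SSa}}]\label{thm:input}
There is a process $\B^\alpha(\x,\y)$ for which, almost surely, {\rm(i)--(iv)} hold for all values of the parameters.
\begin{enumerate}
\item $\B^\alpha$ is continuous, and $\B^\alpha(\x,\y)+\B^\alpha(\y,\z)=\B^\alpha(\x,\z)$.
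\item If $\alpha\le\beta$, then $h_m^\alpha-h_m^\beta$ and $h_m^\beta-B_m$ are nondecreasing functions, and $0\le v_m^\alpha\le v_m^\beta$.
\item $\B^{\gamma\pm}$ converges pointwise to $\B^{\theta-}$ as $\gamma\uparrow\theta$, and to $\B^{\theta+}$ as $\gamma\downarrow\theta$. Also, $h_m^{\gamma\pm}\to B_m$ as $\gamma\to\infty$.
\item $F_m^\alpha(u)\to\mp\infty$ as $u\to\pm\infty$, and $v_{m+1}^\alpha(t)=\max_{u\ge t}F_m^\alpha(t,u)$.
\end{enumerate}
For each fixed $\theta>0$ the following holds as well.
\begin{enumerate}[resume]
\item Almost surely, $\B^{\theta-}(\x,\y)=\B^{\theta+}(\x,\y)=\lim_{n}\,[L_{\x,(n,n\theta)}-L_{\y,(n,n\theta)}]$ for all $\x,\y$. Each $h_m^{\theta\pm}$ is a Brownian motion with drift $\theta^{-1/2}$.
\end{enumerate}
\end{theorem}

We omit the sign when it makes no difference. By (i), the formula in (iv) can be written as
\begin{equation}\label{eq:dpp}
\B^\alpha((m,t),\y)=\max_{u\ge t}\bigl\{B_m(t,u)+\B^\alpha((m+1,u),\y)\bigr\},
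\end{equation}
and the maximizers here are those of $F_m^\alpha$ on $[t,\infty)$.

Suppose that $f,g$ are continuous, vanish at $0$, and satisfy $g(u)-f(u)\to-\infty$ as $u\to\infty$. Define the queueing maps by
\[
D(f,g)=g+S(0)-S,\qquad R(f,g)=f-S(0)+S,\qquad\text{where } S(t)=\max_{u\ge t}\{g(u)-f(u)\}.
\]
Subtracting \eqref{eq:dpp} at time $t$ from \eqref{eq:dpp} at time $0$ gives
\begin{equation}\label{eq:rec}
h_m^\alpha=D(h_{m+1}^\alpha,B_m).
\end{equation}

\begin{theorem}[Burke property {\cite{HW}, \cite[Theorem 4]{OY}}]\label{thm:burke}
If $f$ and $g$ are independent Brownian motions with drifts $a>b$, then $(D(f,g),R(f,g))\deq(f,g)$.
\end{theorem}

The case $b=0$, with this orientation of time, is also recorded in the appendices of \cite{SSa}. The general case follows because adding a linear function to both inputs adds it to both outputs.

\subsection{The identity and its consequences}
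For fixed $\lambda>0$, write $H_m^\lambda(\bB)$, or just $H_m^\lambda$, for $h_m^\theta$ with $\theta=\lambda^{-2}$. By Theorem \ref{thm:input}(v), this is a Brownian motion with drift $\lambda$ and a measurable function of $(B_k)_{k\ge m}$. The same function can be applied to any environment with the law of $\bB$.

\begin{theorem}\label{thm:identity}
Fix $\mu>0$ and put $B_m^*=R(H_{m+1}^\mu,B_m)$. Then $\bB^*=(B_m^*)_{m\in\Z}$ has the law of $\bB$, and $(B_k^*)_{k\ge m}$ is independent of $H_m^\mu$ for each $m$. For each $\lambda>\mu$, almost surely,
\[
H_m^\lambda(\bB)=D\bigl(H_m^\lambda(\bB^*),H_m^\mu(\bB)\bigr)\qquad\text{for all }m\in\Z.
\]
\end{theorem}

Define $D^{(1)}(Z^0)=Z^0$ and $D^{(k+1)}(Z^k,\dots,Z^0)=D\bigl(D^{(k)}(Z^k,\dots,Z^1),Z^0\bigr)$.

\begin{corollary}\label{cor:law}
Let $\theta_1>\dots>\theta_n>0$, and let $Z^0,\dots,Z^n$ be independent Brownian motions with drifts $0,\theta_1^{-1/2},\dots,\theta_n^{-1/2}$. Then, for each $m$,
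\[
(B_m,h_m^{\theta_1},\dots,h_m^{\theta_n})\deq\bigl(D^{(k+1)}(Z^k,\dots,Z^0)\bigr)_{0\le k\le n}.
\]
\end{corollary}

The main theorems do not depend on this corollary. They use Theorem \ref{thm:identity} only through the next statement.

\begin{theorem}[Local constancy]\label{thm:const}
Almost surely, for all $\alpha$, $m\in\Z$ and $T>0$, the following hold for $\beta$ near $\alpha$ and all $|t|\le T$.
\begin{enumerate}
\item $h_m^\beta(t)=h_m^\alpha(t)$ and $v_{m+1}^\beta(t)=v_{m+1}^\alpha(t)$.
\item $F_m^\beta$ and $F_m^\alpha$ have the same maximizers on $[t,\infty)$.
\end{enumerate}
In particular, for all $\x,\y$ we have $\B^\beta(\x,\y)=\B^\alpha(\x,\y)$ for $\beta$ near $\alpha$.
\end{theorem}

\section{Geometry of the Busemann geodesics}\label{sec:geom}

\subsection{Busemann geodesics}
By Theorem \ref{thm:input}(i)--(ii), every path from $\x$ to $\y$ has energy at most $\B^\alpha(\x,\y)$. Hence
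\begin{equation}\label{eq:dom}
L_{\x,\y}\le\B^\alpha(\x,\y)\qquad\text{for }\x\le\y.
\end{equation}

\begin{definition}\label{def:geo}
An infinite path is an \emph{$\alpha$-geodesic} if its energy between any two of its points $\x\le\y$ equals $\B^\alpha(\x,\y)$.
\end{definition}

Such a path is a semi-infinite geodesic by \eqref{eq:dom}. The difference between $\B^\alpha$ and the energy is nonnegative and adds up along a path. For the piece from $(r,s_{r-1})$ to $(r+1,s_r)$ it equals $\max_{u\ge s_{r-1}}F_r^\alpha(u)-F_r^\alpha(s_r)$. Thus $(s_r)$ is an $\alpha$-geodesic if and only if each $s_r$ maximizes $F_r^\alpha$ on $[s_{r-1},\infty)$. This is the definition used in \cite{SSa,SSb}, and it shows that $\alpha$-geodesics start from every point.

The same additivity gives the following rule.

\smallskip\noindent\textbf{Splicing.} \emph{If $L_{\x,\y}=\B^\alpha(\x,\y)$, then any geodesic from $\x$ to $\y$, followed by any $\alpha$-geodesic from $\y$, is an $\alpha$-geodesic.}
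\smallskip

In particular, a finite piece of an $\alpha$-geodesic may be replaced by any geodesic with the same endpoints.

\begin{theorem}[{\cite[Theorems 3.1 and 4.3]{SSa}}]\label{thm:inputgeo}
Almost surely, for all $\theta>0$, every $\theta-$ or $\theta+$ geodesic has direction $\theta$. For fixed $\theta$ and fixed $\x$, almost surely there is only one $\theta$-geodesic from $\x$.
\end{theorem}

\subsection{Coalescence and non-uniqueness}
Let $\NU^\alpha$ be the set of points from which there is more than one $\alpha$-geodesic, and put $\NU=\bigcup_\alpha\NU^\alpha$.

\begin{theorem}\label{thm:coal}
Almost surely, for every $\alpha$, any two $\alpha$-geodesics coalesce.
\end{theorem}

\begin{theorem}\label{thm:NU}
Almost surely, $\NU$ is countable, and every $\NU^\alpha$ contains a point on every level.
\end{theorem}

\section{Proofs for Section \ref{sec:dist} and of Theorem \ref{thm:A}}\label{sec:pfdist}

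\subsection{The identity}

\begin{lemma}\label{lem:two}
Let $f'=D(f,g)$ and $g'=R(f,g)$. Then $D(D(z,f),g)=D(D(z,g'),f')$ for every function $z$ for which both sides are defined.
\end{lemma}

\begin{proof}
Up to an additive constant, $D(z,f)(u)$ equals $-\max_{t\ge u}\{f(u,t)-z(t)\}$. Hence, up to constants, the two sides at time $s$ are
\[
-\max_{s\le u\le t}\{g(s,u)+f(u,t)-z(t)\}\qquad\text{and}\qquad-\max_{s\le u\le t}\{f'(s,u)+g'(u,t)-z(t)\},
\]
with maxima over $u$ and $t$. Both sides vanish at $0$, so it is enough to show that the maxima over $u$ agree for each $t$. Put $X=g-f$ and $S(u)=\max_{[u,\infty)}X$. Then
\[
g(s,u)+f(u,t)=X(u)+f(t)-g(s),\qquad
f'(s,u)+g'(u,t)=g(s,u)+f(u,t)+S(s)+S(t)-2S(u).
\]
So we must prove that
\[
\max_{[s,t]}X=S(s)+S(t)+\max_{[s,t]}(X-2S).
\]
This is clear if the nonincreasing function $S$ is constant on $[s,t]$. Otherwise the left side is $S(s)$. On $[s,t]$ we have $X-2S\le-S\le-S(t)$. Equality holds at the first $u\in(s,t]$ with $S(u)=S(t)$, because $X(u)=S(u)$ there by continuity. Thus the right side is $S(s)$ too.
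\end{proof}

\begin{lemma}\label{lem:ident}
Let $G=(G_m)_{m\in\Z}$ be defined on the same probability space as $\bB$. Suppose that, for every $m$, $G_m$ is a Brownian motion with drift $\lambda>0$ independent of $(B_k)_{k<m}$, and $G_m=D(G_{m+1},B_m)$. Then $G=H^\lambda(\bB)$ almost surely.
\end{lemma}

\begin{proof}
For each $n$, the recursion makes $(G_m,B_m)_{m<n}$ a fixed function of $(G_n,(B_k)_{k<n})$, whose law is prescribed. So the hypotheses determine the law of $(G,\bB)$. By \eqref{eq:rec}, the sequence $H^\lambda(\bB)$ also satisfies them. Therefore $(G,\bB)\deq(H^\lambda(\bB),\bB)$, and the latter law is carried by the graph of $H^\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:identity}]
Fix $n$. We claim that for each $m\le n$ the functions
\[
\dots,\ B_{m-2},\ B_{m-1},\ H_m^\mu,\ B_m^*,\ \dots,\ B_{n-1}^*
\]
are independent Brownian motions, all without drift except $H_m^\mu$. This holds for $m=n$. Lowering $m$ by one replaces the pair $(H_m^\mu,B_{m-1})$ by its image $(H_{m-1}^\mu,B_{m-1}^*)$ under $(D,R)$, so Theorem \ref{thm:burke} gives the claim by induction. As $n$ is arbitrary, the assertions about $\bB^*$ follow.

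Put $Z_m=H_m^\lambda(\bB^*)$ and $G_m=D(Z_m,H_m^\mu)$. The function $Z_m$ is a Brownian motion with drift $\lambda$ and is independent of $H_m^\mu$. By Theorem \ref{thm:burke}, $G_m$ is a Brownian motion with drift $\lambda$. It is a function of $(B_k)_{k\ge m}$, hence independent of $(B_k)_{k<m}$. Finally, Lemma \ref{lem:two} and the recursion \eqref{eq:rec}, used in both environments, give
\[
D(G_{m+1},B_m)=D\bigl(D(Z_{m+1},H_{m+1}^\mu),B_m\bigr)=D\bigl(D(Z_{m+1},B_m^*),H_m^\mu\bigr)=D(Z_m,H_m^\mu)=G_m.
\]
Lemma \ref{lem:ident} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:law}]
Put $H_m^0=B_m$. We prove by induction on $n$ that $(H_m^{\lambda_k})_{0\le k\le n}$ has the stated form for any drifts $0\le\lambda_0<\dots<\lambda_n$ of $Z^0,\dots,Z^n$. The case $n=0$ is Theorem \ref{thm:input}(v). For $k\ge1$ we have $H_m^{\lambda_k}=D(\eta^k,H_m^{\lambda_0})$. Here $\eta^k=H_{m+1}^{\lambda_k}$ if $\lambda_0=0$, by \eqref{eq:rec}, and $\eta^k=H_m^{\lambda_k}(\bB^*)$ if $\lambda_0>0$, by Theorem \ref{thm:identity} with $\mu=\lambda_0$. In both cases $(\eta^k)_{k\ge1}$ is independent of $H_m^{\lambda_0}$. By induction it has the law of $(D^{(k)}(Z^k,\dots,Z^1))_{k\ge1}$.
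\end{proof}

\subsection{Local constancy}

\begin{proof}[Proof of Theorem \ref{thm:const}]
It suffices to treat a fixed $m$ and a fixed integer $T\ge1$. Put $Y(\lambda)=H_m^\lambda(-T,T)$, and let $0<\mu<\lambda$ with $\delta=\lambda-\mu\le1$. By Theorem \ref{thm:identity},
\[
Y(\lambda)-Y(\mu)=\max_{[-T,\infty)}W-\max_{[T,\infty)}W,
\]
where $W=H_m^\mu(\bB)-H_m^\lambda(\bB^*)$ is a Brownian motion with variance $2$ and drift $-\delta$. The difference is nonzero only if
\[
\max_{u\ge T}W(T,u)<M:=\max_{|u|\le T}W(T,u).
\]
The left side is exponential with rate $\delta$ and independent of $M$. Also, $\Ee M$ is bounded by a constant $C_T$ for $\delta\le1$. Hence
\begin{equation}\label{eq:key}
\Pp\bigl(Y(\lambda)\ne Y(\mu)\bigr)\le\Ee[1-e^{-\delta M}]\le C_T(\lambda-\mu).
\end{equation}

Fix an integer $k\ge1$. Let $N_n$ count the intervals between consecutive points of $2^{-n}\Z\cap(0,k]$ across which $Y$ changes. Then $N_n$ is nondecreasing in $n$, and $\Ee N_n\le kC_T$ by \eqref{eq:key}. So $\sup_nN_n<\infty$ almost surely, and $Y$ takes finitely many values on the dyadic points of $(0,k]$. By Theorem \ref{thm:input}(iii), each $h_m^\beta(-T,T)$ is a limit of values of $Y$ at dyadic points. Therefore, almost surely, $\beta\mapsto h_m^\beta(-T,T)$ takes finitely many values on every compact range of directions.

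Using (iii) again, we get $h_m^\beta(-T,T)=h_m^\alpha(-T,T)$ for $\beta$ near $\alpha$. The function $h_m^\beta-h_m^\alpha$ is monotone and vanishes at $0$, so it vanishes on $[-T,T]$. This proves the first equality in (i), for all $m$ and $T$.

For the rest, take $\beta_0$ with a larger direction than $\alpha$. Choose $T'\ge T$ so that $F_m^{\beta_0}(T,u)<0$ for $u>T'$. By Theorem \ref{thm:input}(ii), $F_m^\beta(T,u)<0$ for all $u>T'$ and all $\beta\le\beta_0$. So for these $\beta$ and $|t|\le T$, every maximizer of $F_m^\beta$ on $[t,\infty)$ lies in $[t,T']$. For $\beta$ near $\alpha$ we already know that $F_m^\beta=F_m^\alpha$ on $[-T',T']$. The maximizers therefore agree, and so do the maxima $v_{m+1}^\beta(t)$ and $v_{m+1}^\alpha(t)$. The last statement follows by additivity.
\end{proof}

\subsection{The jump directions}
Almost surely, for all $m$ and $s<t$,
\begin{equation}\label{eq:blow}
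\lim_{\theta\downarrow0}h_m^{\theta\pm}(s,t)=\infty\qquad\text{and}\qquad\lim_{\theta\to\infty}v_m^{\theta\pm}(t)=\infty .
\end{equation}
Since $h_m^{\theta\pm}-B_m$ is nondecreasing, it suffices to check the first limit for rational $s<t$. In that case the variable is monotone in $\theta$ and is normal with mean $(t-s)\theta^{-1/2}$ and variance $t-s$. For the second limit, Theorem \ref{thm:input}(iii)--(iv) give $\lim_{\theta\to\infty}v_m^{\theta\pm}(t)\ge(B_{m-1}-B_m)(t,u)$ for each $u\ge t$, and the right side is unbounded above.

\begin{proof}[Proof of Theorem \ref{thm:A}]
The first assertion is part of Theorem \ref{thm:input}(v).

\smallskip\noindent\textbf{Part (ii).}
By Theorem \ref{thm:const}, every $\theta>0$ has a punctured neighborhood that avoids $\Theta_{\x,\y}$, and $\theta\mapsto\B^{\theta\pm}(\x,\y)$ is locally constant off $\Theta_{\x,\y}$. If $\Theta_{\x,\y}$ were finite, this function would be bounded. Write $\x=(m,t)$ and $\y=(n,s)$, where we may assume $n\ge m$. Then
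\[
\B^{\theta\pm}(\x,\y)=\sum_{r=m+1}^nv_r^{\theta\pm}(t)+h_n^{\theta\pm}(t,s).
\]
By \eqref{eq:blow} and Theorem \ref{thm:input}(iii), this is unbounded as $\theta\to\infty$ if $n>m$, and as $\theta\downarrow0$ if $n=m$.

\smallskip\noindent\textbf{Part (iii).}
Given $\theta$, put $\Delta_m(t)=\B^{\theta+}((m,t),(0,0))-\B^{\theta-}((m,t),(0,0))$. By Theorem \ref{thm:input}(ii), $\Delta_m$ is nondecreasing. We have $\theta\in\Theta_{(m,-t),(m,t)}$ exactly when $\Delta_m(-t)<\Delta_m(t)$, so these sets grow with $t$.

Let $\tau^\pm(t)$ be maximizers in \eqref{eq:dpp} for $\alpha=\theta\pm$. Inserting each of them in the formula for the other sign gives
\[
\Delta_{m+1}(\tau^-(t))\le\Delta_m(t)\le\Delta_{m+1}(\tau^+(t)).
\]
Both maximizers tend to $\infty$ with $t$. By Theorem \ref{thm:input}(iv), both also tend to $-\infty$ with $t$. Hence the limits $\Delta_m(-\infty)$ and $\Delta_m(\infty)$ do not depend on $m$. If $\theta$ lies in none of the sets $\Theta_{(m,-t_k),(m,t_k)}$, these two limits coincide. Then $\Delta$ is constant on $\Z\times\R$, which means that $\theta\notin\Theta$.

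\smallskip\noindent\textbf{Part (i).}
Parts (ii) and (iii) show that $\Theta$ is countable. For rational $\gamma<\delta$, the functions $h_0^\gamma$ and $h_0^\delta$ have different drifts, so they differ at some $t$. By Part (ii), $[\gamma,\delta]$ meets $\Theta_{(0,0),(0,t)}$. So $\Theta$ is dense, and in particular infinite.
\end{proof}

\section{Proofs for Section \ref{sec:geom} and of Theorems \ref{thm:B} and \ref{thm:C}}\label{sec:pfgeom}

We work on one event of probability one. On it the almost sure statements above hold, and the fixed-parameter statements hold for all rational directions and rational points.

\subsection{Geodesics from rational points}

\begin{lemma}\label{lem:steps}
Let $\x=(m,t)$ and $n\ge m$. For $\beta$ near $\alpha$, the $\beta$-geodesics and the $\alpha$-geodesics from $\x$ have the same set of initial segments $(s_m,\dots,s_n)$. Consequently, $\NU$ is the union of the sets $\NU^\theta$ over rational $\theta$, and it contains no rational point.
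\end{lemma}

\begin{proof}
By Theorem \ref{thm:input}(iv), some $T$ bounds $|s_{m-1}|,\dots,|s_n|$ for all $\alpha$-geodesics from $\x$. Apply Theorem \ref{thm:const}(ii) on the levels $m,\dots,n$ in turn to get the first claim. Two distinct $\alpha$-geodesics from $\x$ differ in some initial segment, so $\x\in\NU^\theta$ for a rational $\theta$ near $\alpha$. By Theorem \ref{thm:inputgeo}, such an $\x$ is not rational.
\end{proof}

For rational $\p$, let $\pi_\p^\alpha$ denote the unique $\alpha$-geodesic from $\p$. Splicing and uniqueness give two facts.
\begin{itemize}
\item[(a)] An $\alpha$-geodesic that meets $\pi_\p^\alpha$ follows it from then on.
\item[(b)] A geodesic between two points of $\pi_\p^\alpha$ is a piece of $\pi_\p^\alpha$.
\end{itemize}
For paths that start on the same level, write $(s_r)\le(t_r)$ if $s_r\le t_r$ for every $r$.

\begin{lemma}\label{lem:order}
Let $\Gamma$ be a semi-infinite geodesic from $(m,t)$, and let $\p=(m,q)$ be rational with $q\le t$. Suppose that $\Gamma$ is an $\alpha$-geodesic or has a larger direction than $\alpha$. Then $\pi_\p^\alpha\le\Gamma$. The same holds with left and right exchanged.
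\end{lemma}

\begin{proof}
Write $\pi_\p^\alpha=(s_r)$ and $\Gamma=(t_r)$, and suppose that $s_r>t_r$ for some $r$. By \eqref{eq:cross}, the paths meet on a level at most $r$. If $\Gamma$ is an $\alpha$-geodesic, (a) gives $s_r=t_r$. If $\Gamma$ has a larger direction, then $s_n<t_n$ for large $n$, so the paths meet again above level $r$. Now (b) gives $s_r=t_r$. Either way we have a contradiction.
\end{proof}

\subsection{Coalescence and non-uniqueness}

\begin{proof}[Proof of Theorem \ref{thm:coal}]
First take two distinct rational points on the same level. By Theorem \ref{thm:const}, choose $\beta$ near $\alpha$ such that $\B^\beta$ and $\B^\alpha$ agree at this pair. Name the points $\x,\y$ so that, of the paths $\pi_\x^\alpha$ and $\pi_\y^\beta$, the one that starts on the left has the larger direction. By \eqref{eq:cross}, these two paths meet at some $\z$. Using \eqref{eq:dom},
\[
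L_{\y,\z}=\B^\beta(\y,\z)=\B^\beta(\y,\x)+\B^\beta(\x,\z)\ \ge\ \B^\alpha(\y,\x)+L_{\x,\z}=\B^\alpha(\y,\x)+\B^\alpha(\x,\z)=\B^\alpha(\y,\z).
\]
So $L_{\y,\z}=\B^\alpha(\y,\z)$. By splicing, some $\alpha$-geodesic from $\y$ passes through $\z$, and it must be $\pi_\y^\alpha$. By (a), the paths $\pi_\x^\alpha$ and $\pi_\y^\alpha$ coalesce.

Now take any two $\alpha$-geodesics. After discarding initial pieces, we may assume that they start on the same level. By Lemma \ref{lem:order}, both lie between the $\alpha$-geodesics from two rational points of that level. Since those coalesce, so do the given ones.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:NU}]
Fix $\alpha$ and $m\le r$. Consider the times $t$ for which two $\alpha$-geodesics from $(m,t)$ have $s_r<s_r'$, and assign to each such $t$ one of the intervals $(s_r,s_r')$. For $t<t'$, take a rational $q\in(t,t')$. By Lemma \ref{lem:order}, the $r$th term of $\pi^\alpha_{(m,q)}$ separates the two intervals. The intervals are thus disjoint, so $\NU^\alpha$ is countable. By Lemma \ref{lem:steps}, so is $\NU$.

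Next let $F=F_m^\alpha$. By Theorem \ref{thm:const}, $F$ agrees on $[0,1]$ with $F_m^\theta$ for a rational $\theta$. The latter is a Brownian motion with variance $2$ and a drift, hence not monotone on $[0,1]$. So there is $a$ with $F(a)<\max_{[a,\infty)}F$. Since $F(u)\to\infty$ as $u\to-\infty$, there is a last time $t<a$ at which $F$ equals this maximum. On $[t,\infty)$, the function $F$ is maximized both at $t$ and at a point beyond $a$. Hence $(m,t)\in\NU^\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
\textbf{Part (i).}
Let $\Gamma$ be a semi-infinite geodesic from $\x$ with direction $\theta$. Take rational points $\p$ and $\p'$ on the level of $\x$, to its left and right. By Lemma \ref{lem:order}, $\pi_\p^{\gamma-}\le\Gamma\le\pi_{\p'}^{\delta+}$ whenever $\gamma<\theta<\delta$. Letting $\gamma\uparrow\theta$ and $\delta\downarrow\theta$, Lemma \ref{lem:steps} gives
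\[
\pi_\p^{\theta-}\le\Gamma\le\pi_{\p'}^{\theta+}.
\]
If $\theta\notin\Theta$, the signs are irrelevant. By Theorem \ref{thm:coal}, $\Gamma$ then coalesces with every $\theta$-geodesic, which proves the first claim. In particular, $\Gamma$ coalesces with a $\theta$-geodesic from $\x$. By splicing, $\Gamma$ is itself a $\theta$-geodesic, so it is unique if $\x\notin\NU$. The set $\NU$ is countably infinite by Theorem \ref{thm:NU}.

\smallskip\noindent\textbf{Part (ii).}
Each of the two families coalesces by Theorem \ref{thm:coal}. Suppose that some $\theta-$ geodesic and some $\theta+$ geodesic meet on arbitrarily high levels. Given $\x$ and $\y$, choose a $\theta-$ and a $\theta+$ geodesic from each. By coalescence, all four pass through a common point $\z$. Then
\[
\B^{\theta-}(\x,\y)=L_{\x,\z}-L_{\y,\z}=\B^{\theta+}(\x,\y),
\]
and so $\theta\notin\Theta$.

Thus, for $\theta\in\Theta$, no $\theta-$ geodesic coalesces with a $\theta+$ geodesic. Moreover, a $\theta-$ and a $\theta+$ geodesic from the same point $\x$ have a last common point $\y$. By splicing we can make them agree from $\x$ to $\y$.
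\end{proof}

\subsection{Competition interfaces}

\begin{proof}[Proof of Theorem \ref{thm:C}]
\textbf{Size of $\CI$.}
Let $M_k$ be the set of $s$ that maximize $B_{k-1}-B_k$ on $[s,t]$ for some $t>s$. Equivalently, for some $t>s$, the path from $(k-1,s)$ to $(k,t)$ that steps up at once is a geodesic. A geodesic that witnesses $(m,s)\in\CI$ contains such a piece where it first turns right. Hence
\[
M_{m+1}\subseteq\CI_m\subseteq\bigcup_{k>m}M_k .
\]
The set $M_k$ is the union, over rational $q$, of the sets of $s<q$ that maximize $B_{k-1}-B_k$ on $[s,q]$. After time reversal at $q$, each of these is the set of positive record times of a Brownian motion. Such a set has Hausdorff dimension $\frac12$ almost surely, and it contains a given time with probability zero \cite[Theorems 2.34 and 4.24]{MP}. This proves the claims about dimension and about fixed points. For rational $a<q$, the maximum over $[a,q]$ is almost surely attained before $q$, at a point of $M_k$. This proves density.

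\smallskip\noindent\textbf{Two geodesics imply $\x\in\CI$.}
Two paths from $\x$ that meet only at $\x$ cannot both begin horizontally. The one that begins vertically eventually moves right, since its direction is positive. So $\x\in\CI$.

\smallskip\noindent\textbf{$\x\in\CI$ implies two geodesics.}
Let $\x=(m,s)$, and let $\pi$ be a geodesic from $\x$ to $(n,t)$, with $t>s$, that begins vertically. By Theorem \ref{thm:input}(iv),
\begin{equation}\label{eq:vert}
v_{m+1}^\alpha(s)=0\quad\Longleftrightarrow\quad\text{some $\alpha$-geodesic from $\x$ begins vertically.}
\end{equation}
We first show that this holds when the direction of $\alpha$ is small. Fix $\beta$, let $\alpha\le\beta$, and let $(s_r)$ be an $\alpha$-geodesic from $\x$. Put $\w=(n+1,s)$ and $\z=(n+1,s_n)$. By Theorem \ref{thm:input}(ii) and \eqref{eq:dom},
\[
0\le\B^\alpha(\x,\w)=L_{\x,\z}-h_{n+1}^\alpha(s,s_n)\le\B^\beta(\x,\w)-(h_{n+1}^\alpha-h_{n+1}^\beta)(s,s_n).
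\]
The function $h_{n+1}^\alpha-h_{n+1}^\beta$ is nondecreasing. By \eqref{eq:blow}, its increment over $[s,t]$ exceeds $\B^\beta(\x,\w)$ once the direction of $\alpha$ is small, and then $s_n<t$. Since $s_m\ge s$, \eqref{eq:cross} shows that $(s_r)$ meets $\pi$ above level $m$. Splicing in the initial piece of $\pi$ gives an $\alpha$-geodesic that begins vertically.

On the other hand, $v_{m+1}^\alpha(s)>0$ for large directions, by \eqref{eq:blow}. So
\[
\theta=\sup\{\gamma>0:v_{m+1}^{\gamma-}(s)=0\}
\]
is positive and finite. Monotonicity and Theorem \ref{thm:const} give $v_{m+1}^{\theta-}(s)=0<v_{m+1}^{\theta+}(s)$. Take a $\theta-$ geodesic from $\x$ that begins vertically, and any $\theta+$ geodesic from $\x$. The latter begins horizontally by \eqref{eq:vert}. If the two met again, it would be above level $m$, and splicing would produce a $\theta+$ geodesic from $\x$ that begins vertically. This contradicts \eqref{eq:vert}, so they meet only at $\x$.
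\end{proof}

\end{document}
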